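\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Sublinear growth of class group ranks in Hilbert $p$-class field towers.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J. Lott and W. L\"uck showed that the $L^2$-Betti numbers of a closed
aspherical 3-manifold vanish. We prove an arithmetic counterpart modulo
$p$. For every number field and every prime $p$, the $p$-rank of the
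class group of the $i$-th Hilbert $p$-class field is at most a constant
times its degree divided by $\log i$. The growth is also sublinear in
every infinite, finitely ramified pro-$p$ extension which has no
unramified $p$-extension. The proof rests on the best possible bound for
the number of generators of the derived subgroup of a pro-$p$ group with
given finite abelianization. It applies equally to number fields and to
3-manifolds.
\end{abstract}

\maketitle

\section{Introduction.}

By Artin--Verdier duality, the spectrum of the ring of integers of a
number field $K$ behaves in \'etale cohomology much like a manifold $M$
of dimension three (cf \cite{Mazur}). In the dictionary of arithmetic
topology, unramified extensions of $K$ stand for coverings of $M$, and
the class group $Cl(K)$ stands for the torsion of $H_1(M;\Z)$. For one
cyclic covering of degree $p$, A.~Sikora \cite{Sikora} found nearly
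identical inequalities on the two sides, and B.~Morin \cite{Morin} gave
them a common proof. The paper \cite{Morin} ends by questioning how far
the Galois group of the maximal unramified extension of $K$ resembles
$\pi_1(M)$. This is a question about infinite towers of coverings.

In topology, a basic fact about towers is that homology is small compared
with the degree. If $M$ is closed and aspherical, its $L^2$-Betti numbers
vanish, by \cite{LottLuck} and geometrization. By \cite{Luck}, the first
Betti number therefore grows sublinearly in any tower of finite Galois
coverings exhausting the universal covering. Since class groups are
finite, the meaningful arithmetic question concerns the Betti number
modulo a prime $p$, that is,
$$r(L):=\dim_{\F_p}Cl(L)/p=\dim_{\F_p}H^1(\Spec\mathcal{O}_L;\F_p).$$
The role of the universal covering is then played by the Hilbert
$p$-class field tower $K=K_0\subseteq K_1\subseteq\dots$, where $K_{i+1}$
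is the maximal unramified abelian $p$-extension of $K_i$. This tower is
often infinite \cite{GS}.

Schreier's inequality and Minkowski's bound each give
$r(L)=O([L:\Q])$ for the subfields $L$ of the tower. F.~Hajir
\cite{Hajir} used genus theory to construct infinite unramified
$p$-extensions in which $r(L)$ does grow linearly with the degree. Such
examples are studied further by F.~Hajir and C.~Maire in \cite{HM}. For
the complete tower, we know of no published upper bound better than the
linear one. We show that linear growth never occurs there.

\begin{thm*}
Let $p$ be a prime, let $K$ be a number field of degree $n$ and
discriminant $D_K$, and put $b=\log(2^n|D_K|)$.
\begin{enumerate}
\item For every $i\geq1$,
$$r(K_i)\leq 1+\frac{b\,[K_i:K]}{\log(i+1)}.$$
\item For every real $x\geq1$, there is an unramified extension $L/K$,
whose degree is a power of $p$ not exceeding $\exp(e^{6x})$, such that
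$r(L)\leq1+b\,[L:K]/x$.
\item Let $\LL/K$ be an infinite Galois pro-$p$ extension, ramified at
finitely many places, such that $\LL$ has no unramified cyclic extension
of degree $p$. Then $r(L)/[L:\Q]$ tends to $0$ as the number field $L$
exhausts $\LL$.
\end{enumerate}
\end{thm*}

No hypothesis is made on $K$ or on $p$, and the constants do not depend
on $p$. Part (3) allows wild ramification. It applies for instance to the
maximal unramified pro-$p$ extension of any $\Z_p$-extension, where it is
an asymptotic substitute for the vanishing of Iwasawa's $\mu$-invariant.

Section 2 contains the main tool. Let $G$ be a finitely generated pro-$p$
group whose abelianization is $\Z/q_1\times\dots\times\Z/q_d$, of finite
order $h$. We show that the minimal number of generators of its derived
subgroup satisfies
\begin{equation}\label{sharp}
d(G')\leq 1+h\Big(d-1-\sum_{j=1}^d\frac1{q_j}\Big).
\end{equation}
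Without the sum, this is Schreier's inequality. For $d=2$ the right-hand
side is $(q_1-1)(q_2-1)$, and the bound is due to N.~Blackburn
\cite{Blackburn}. Equality occurs for every type $(q_1,\dots,q_d)$, even
among the Galois groups of $p$-class field towers. The proof uses the
determinant identity behind the principal ideal theorem
\cite{Furtwangler,Iyanaga}. We restrict this identity to a well chosen
formal curve of characters, where it gives a lower bound for the rank of
a Fox matrix.

In Section 3 we iterate (\ref{sharp}). The argument runs as follows.
Class numbers grow at most exponentially with the degree in an unramified
tower. If $r(K_i)$ grew linearly, a fixed proportion of the cyclic
factors of the $p$-class group would therefore have bounded order. This
observation is the one used in \cite{HM}. By (\ref{sharp}), the ratio
$(r(K_i)-1)/[K_i:K]$ would then fall by a fixed amount at every step,
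which is absurd.

The closest result in discrete group theory is a theorem of M.~Lackenby
\cite{Lackenby}: a finitely presented group whose derived $p$-series has
linear growth of homology modulo $p$ is large. Its proof uses the
geometry of a finite 2-complex, which is not available for a Galois
group.

Section 4 gives the arithmetic statements and their topological
analogues. In Section 5 we draw the consequences for the dictionary and
discuss the hypotheses.

\section{A sharp form of Schreier's inequality.}

We fix a prime $p$ and a finitely generated pro-$p$ group $G$. Subgroups
are closed and cochains are continuous. We write $G'$ for the derived
subgroup, $G^{ab}=G/G'$, and $d(G)=\dim_{\F_p}H^1(G;\F_p)$ for the
minimal number of generators.

\subsection{Counting cocycles.}

Let $k$ be a finite field of characteristic $p$. A \emph{module} is a
finite-dimensional $k$-vector space $V$ with a continuous linear action
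of $G$. We write $Z^1(G;V)$ for its space of 1-cocycles.

\begin{lem}\label{devissage}
Let $V$ be a non-zero module and let $U$ be an open subgroup of $G$
acting trivially on $V$. Then
$$\frac{d(U)-1}{[G:U]}\leq\frac{\dim_kZ^1(G;V)}{\dim_kV}-1.$$
\end{lem}

\begin{proof}
Put $m=[G:U]$. For every module $W$ we have
$$\dim Z^1(G;W)=\dim H^1(G;W)+\dim W-\dim H^0(G;W).$$
Shapiro's lemma thus gives $\dim Z^1(G;k[G/U])=d(U)+m-1$.

Consider $W=k[G/U]\otimes_kV$ with the diagonal action. Since $U$ acts
trivially on $V$, the map $gU\otimes v\mapsto gU\otimes g^{-1}v$
identifies $W$ with a direct sum of $\dim V$ copies of $k[G/U]$. On the
other hand, $G$ is pro-$p$, so all the composition factors of $k[G/U]$
are trivial. Hence $W$ has a filtration with $m$ quotients isomorphic to
$V$. The functor $Z^1(G;-)$ is left exact, and we obtain
$$(d(U)+m-1)\dim V=\dim Z^1(G;W)\leq m\dim Z^1(G;V).\qedhere$$
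\end{proof}

For $V=k$ this is Schreier's inequality $d(U)-1\leq[G:U](d(G)-1)$. To
improve on it, we need one module with few cocycles.

\subsection{The determinant.}

The next lemma is classical. It is a form of the computation on which the
principal ideal theorem rests, and a special case of a result of
H.~Wiebe \cite{Wiebe}. We include the proof.

\begin{lem}\label{det}
Let $P=\F_p[[t_1,\dots,t_c]]$ and let $q_1,\dots,q_c$ be positive
integers. Let $J$ be a $c\times c$ matrix over $P$ such that
\begin{equation}\label{euler}
\sum_{i=1}^cJ_{ji}\,t_i=t_j^{q_j}\qquad(1\leq j\leq c).
\end{equation}
Then $\det J\equiv\prod_jt_j^{q_j-1}$ modulo the ideal
$(t_1^{q_1},\dots,t_c^{q_c})$.
\end{lem}

\begin{proof}
The diagonal matrix with entries $t_j^{q_j-1}$ satisfies (\ref{euler}).
We pass from $J$ to this matrix by changing one row at a time. So it is
enough to compare two solutions of (\ref{euler}) which differ only in
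row $j$. The difference of their determinants is $\det N$, where row $j$
of $N$ is the difference of the two rows and the other rows are the
common ones.

Let $\mathfrak{a}$ be the ideal generated by the $t_l^{q_l}$ with
$l\neq j$. The product of $N$ with the column $(t_1,\dots,t_c)$ has all
its entries in $\mathfrak{a}$, the $j$-th entry being zero. By Cramer's
rule, $t_j\det N\in\mathfrak{a}$. Since $t_j$ is not a zero divisor in
$P/\mathfrak{a}$, we get $\det N\in\mathfrak{a}$.
\end{proof}

\begin{lem}\label{curve}
Keep the hypotheses of Lemma \ref{det}. Let $Q>1$ be a power of $p$
divisible by all the $q_j$, and put $w_j=Q/q_j$ and $k=\F_Q$. There is
$\lambda\in k^c$ such that the substitution $t_j\mapsto\lambda_js^{w_j}$
sends $\det J$ to a non-zero element of $k[[s]]$ of valuation at most
$cQ-\sum_jw_j$.
\end{lem}

\begin{proof}
Put $D=cQ-\sum_jw_j=\sum_jw_j(q_j-1)$, and give the variable $\lambda_j$
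the weight $w_j$. After the substitution, the coefficient of $s^D$ in
$\det J$ is a polynomial $f(\lambda)$, homogeneous of weight $D$. By
Lemma \ref{det}, $f$ is the sum of $\prod_j\lambda_j^{q_j-1}$ and of
terms each divisible by some $\lambda_j^{q_j}$.

To find a point where $f$ does not vanish, we argue as in \cite{Alon}.
Choose subsets $S_j\subseteq k$ with $q_j$ elements, and reduce $f$
modulo the polynomials $\prod_{a\in S_j}(\lambda_j-a)$. Each reduction
replaces a term divisible by $\lambda_j^{q_j}$ with terms of smaller
weight. The remainder therefore still contains the monomial
$\prod_j\lambda_j^{q_j-1}$. It is a non-zero polynomial of degree less
than $q_j$ in each $\lambda_j$, so it does not vanish identically on
$\prod_jS_j$. On this set it agrees with $f$.
\end{proof}

\subsection{The inequality.}

\begin{thm}\label{inequality}
Suppose that $G^{ab}\simeq\Z/q_1\times\dots\times\Z/q_d$ is finite, where
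$d=d(G)$. For every power $Q>1$ of $p$, there is an open subgroup
$U\supseteq G'$ of index at most $Q^{Q-1}$ such that
$$\frac{d(U)-1}{[G:U]}\leq d-1-\sum_{q_j\leq Q}\frac1{q_j}.$$
In particular, inequality (\ref{sharp}) holds.
\end{thm}

\begin{proof}
Number the $q_j$ so that $q_j\leq Q$ exactly when $j\leq c$. If $c=0$, we
take $U=G$. Otherwise the proof has three steps.

\smallskip
{\bf\emph{(a) The Fox matrix.}}
Let $F$ be the free pro-$p$ group on $x_1,\dots,x_d$. Choose a surjection
$F\rightarrow G$, with kernel $R$, which sends $x_j$ to a lift of a
generator of the factor $\Z/q_j$. The image of $x_j^{q_j}$ lies in $G'$,
and $F'$ maps onto $G'$. So there is $\rho_j\in R$ with
$\rho_j\equiv x_j^{q_j}$ modulo $F'$.

Let $P=\F_p[[t_1,\dots,t_c]]$. Define a character
$\theta:F\rightarrow P^{\times}$ by $\theta(x_j)=1+t_j$ for $j\leq c$ and
$\theta(x_j)=1$ for $j>c$, and let $F$ act on $P$ through $\theta$. Since
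$F$ is free, a cocycle of $F$ with values in a pro-$p$ module can be
prescribed arbitrarily on the $x_i$, and is determined by these values.
For $1\leq i\leq d$, let $\partial_i:F\rightarrow P$ be the cocycle equal
to $1$ on $x_i$ and to $0$ on the other generators. For all $y\in F$,
$$\theta(y)-1=\sum_{i=1}^c\partial_i(y)\,t_i,$$
because both sides are cocycles and they agree on the generators. For
$j\leq c$ we have $\theta(\rho_j)-1=(1+t_j)^{q_j}-1=t_j^{q_j}$. Hence the
matrix $J_{ji}=\partial_i(\rho_j)$, $1\leq i,j\leq c$, satisfies
(\ref{euler}).

\smallskip
{\bf\emph{(b) The module.}}
Take $k$, $w_j$ and $\lambda$ as in Lemma \ref{curve}. Let
$\pi:P\rightarrow k[[s]]$ be the substitution
$t_j\mapsto\lambda_js^{w_j}$, and let $F$ act on $V=k[[s]]/(s^Q)$ through
$\pi\circ\theta$. For $j\leq c$ we have
$$(1+\lambda_js^{w_j})^{q_j}=1+\lambda_j^{q_j}s^Q\equiv1\pmod{s^Q}.$$
The action therefore factors through $G^{ab}$. Let $U$ be its kernel in
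$G$. The quotient $G/U$ embeds in the group $1+sV$, which has order
$Q^{Q-1}$.

\smallskip
{\bf\emph{(c) Its cocycles.}}
The cocycle of $F$ taking the values $z_i\in V$ on the $x_i$ is
$y\mapsto\sum_i\pi(\partial_i(y))z_i$. If it comes from $G$, it vanishes
on $\rho_1,\dots,\rho_c$. Thus $Z^1(G;V)$ embeds in the kernel of the map
$$V^d\longrightarrow V^c,\qquad
(z_i)_i\longmapsto\Big(\sum_{i=1}^d\pi(\partial_i(\rho_j))z_i\Big)_{j\leq c}.$$
The image of this map contains $\pi(J)V^c$. Its cokernel is therefore a
quotient of $k[[s]]^c/\pi(J)k[[s]]^c$. The dimension of the latter space
is the valuation of $\det\pi(J)$, which is at most $cQ-\sum_jw_j$. So the
map has rank at least $\sum_jw_j$ over $k$, and
$$\dim Z^1(G;V)\leq dQ-\sum_{j\leq c}w_j
=Q\Big(d-\sum_{j\leq c}\frac1{q_j}\Big).$$
Lemma \ref{devissage} gives the first assertion. For (\ref{sharp}), take
$Q$ at least equal to all the $q_j$, and apply Lemma \ref{devissage} to
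$V$ and the open subgroup $G'$.
\end{proof}

\begin{rem}\label{equality}
Let $\Phi$ be the discrete free product of the groups $\Z/q_j$. Its
derived subgroup $\Phi'$ is free and has index $h=\prod_jq_j$. By
multiplicativity of the Euler characteristic, the rank of $\Phi'$ is the
right-hand side of (\ref{sharp}). So equality holds in (\ref{sharp}) for
the finite $p$-group $\Phi/\Phi''(\Phi')^p$.
\end{rem}

\section{The vanishing theorem.}

For an open subgroup $U$ of $G$, we put
$$\delta(U)=\frac{d(U)-1}{[G:U]}.$$
By Schreier's inequality, $\delta(U_1)\leq\delta(U_2)$ whenever
$U_1\subseteq U_2$. When $G$ is infinite, the infimum of $\delta$ is
called the \emph{rank gradient} of $G$. It is the limit of
$d(U)/[G:U]$ as $U$ shrinks to the identity. We show that it vanishes
under a growth condition on abelianizations, and we estimate the rate in
two ways.

\begin{defn}
Let $b>0$. We say that $G$ is \emph{$b$-bounded} if every open subgroup
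$U$ has finite abelianization, with $\log|U^{ab}|\leq b\,[G:U]$.
\end{defn}

Since $2^{d(U)}\leq|U^{ab}|$, a $b$-bounded group satisfies
\begin{equation}\label{trivial}
\delta(U)\leq b/\log2\quad\text{for all open }U.
\end{equation}

\subsection{The derived series.}

Let $G^{(0)}=G$ and $G^{(i+1)}=(G^{(i)})'$. If $G$ is $b$-bounded, these
subgroups are open.

\begin{thm}\label{derived}
If $G$ is $b$-bounded, then $\delta(G^{(i)})\leq b/\log(i+1)$ for all
$i\geq1$. In particular, an infinite $b$-bounded group has rank gradient
zero.
\end{thm}

\begin{proof}
Write $\delta_l=\delta(G^{(l)})$. We may assume that $\delta_i>0$, so
that $\delta_l>0$ for all $l\leq i$. Put $a_l=b/\delta_l$.

Fix $l<i$. Let $m$ be the index of $G^{(l)}$, and let
$\Z/q_1\times\dots\times\Z/q_d$ be its abelianization. We have
$d\geq m\delta_l$ and $\prod_jq_j\leq e^{bm}$. The inequality of
arithmetic and geometric means gives
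$$\sum_{j=1}^d\frac1{q_j}\geq d\,e^{-bm/d}\geq m\delta_l\,e^{-a_l}.$$
Inequality (\ref{sharp}), applied to $G^{(l)}$, now shows that
$\delta_{l+1}\leq\delta_l(1-e^{-a_l})$. Hence
$a_{l+1}\geq a_l+a_le^{-a_l}$, and
$$e^{a_{l+1}}\geq e^{a_l}(1+a_le^{-a_l})=e^{a_l}+a_l.$$

By (\ref{trivial}), every $a_l$ is at least $\log2$. It follows that
$e^{a_1}\geq2$ and, if $i\geq2$, that $e^{a_2}\geq2+2\log2>3$. Then
$a_l\geq1$ for $l\geq2$, and induction gives $e^{a_i}\geq i+1$.
\end{proof}

\subsection{Subgroups of controlled index.}

The index of $G^{(i)}$ depends on $G$ and can be very large. The bound on
the index in Theorem \ref{inequality} removes this dependence.

\begin{thm}\label{index}
If $G$ is $b$-bounded, then for every real $x\geq1$ there is an open
subgroup $U$ with $[G:U]\leq\exp(e^{6x})$ and $\delta(U)\leq b/x$.
\end{thm}

\begin{proof}
Let $U$ be an open subgroup of index $m$ with $\delta(U)>b/x$, and write
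$U^{ab}\simeq\Z/q_1\times\dots\times\Z/q_d$. Then
$\sum_j\log q_j\leq bm<dx$. So at least $d/2$ of the $q_j$ are at most
$e^{2x}$. Let $Q$ be the largest of these. Theorem \ref{inequality},
applied to $U$, gives a subgroup $U_1$ of $U$ such that
$$\log[U:U_1]\leq Q\log Q\leq2xe^{2x}\quad\text{and}\quad
\delta(U_1)\leq\delta(U)-\frac{d\,e^{-2x}}{2m}
\leq\delta(U)\Big(1-\frac{e^{-2x}}2\Big).$$

Start from $G$ and repeat this step as long as $\delta>b/x$. Let $\nu$ be
the integer part of $2xe^{2x}$, so that $\nu\geq(2x-1)e^{2x}$. If $\nu$
steps are performed, then by (\ref{trivial}) the resulting subgroup has
$$\delta\leq\frac b{\log2}\exp\Big(-\frac{\nu e^{-2x}}2\Big)
\leq\frac b{\log2}\,e^{1/2-x}\leq b\,e^{1-x}\leq\frac bx.$$
So the process stops after at most $\nu$ steps. The logarithm of the
final index is at most $4x^2e^{4x}\leq e^{6x}$.
\end{proof}

\section{Application to arithmetic topology.}

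Let $K$ be a number field of degree $n$. An extension is called
unramified if it is unramified at all places, finite and infinite.

\subsection{The Hilbert $p$-class field tower.}

Let $G$ be the Galois group of the maximal unramified pro-$p$ extension
$\bigcup_iK_i$ of $K$. Let $U$ be an open subgroup of $G$, with fixed
field $L$. By class field theory, $U^{ab}$ is the $p$-part of $Cl(L)$.
Hence $G$ is finitely generated, $d(U)=r(L)$, and $K_i$ is the fixed
field of $G^{(i)}$.

\begin{thm}\label{firststep}
Suppose that the $p$-part of $Cl(K)$ is
$\Z/q_1\times\dots\times\Z/q_d$, with $d=r(K)$. Then
$$r(K_1)\leq1+[K_1:K]\Big(d-1-\sum_{j=1}^d\frac1{q_j}\Big).$$
For every type $(q_1,\dots,q_d)$, equality holds for some number field.
\end{thm}

\begin{proof}
The inequality is (\ref{sharp}). M.~Ozaki has shown that every finite
$p$-group is the Galois group of the maximal unramified pro-$p$ extension
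of some number field (\cite{Ozaki}; see also \cite{HMR}). We apply this
to the group of Remark \ref{equality}.
\end{proof}

The only archimedean input we need is the following standard estimate.

\begin{lem}\label{minkowski}
Every number field $L$ satisfies $|Cl(L)|\leq2^{[L:\Q]}|D_L|$.
\end{lem}

\begin{proof}
By Minkowski's theorem, each class contains an integral ideal
$\mathfrak{a}$ with $(N\mathfrak{a})^2\leq|D_L|$. The number of such
ideals is at most
$\sum_{\mathfrak{a}}|D_L|(N\mathfrak{a})^{-2}=|D_L|\,\zeta_L(2)$.
Finally, $\zeta_L(2)\leq\zeta(2)^{[L:\Q]}$ and $\zeta(2)<2$.
\end{proof}

\begin{thm}\label{hilbert}
Put $b=\log(2^n|D_K|)$. Let $L$ denote a finite extension of $K$
contained in its Hilbert $p$-class field tower.
\begin{enumerate}
\item If $L\supseteq K_i$ with $i\geq1$, then
$r(L)\leq1+b\,[L:K]/\log(i+1)$.
\item For every $x\geq1$, there is such an $L$ with
$[L:K]\leq\exp(e^{6x})$ and $r(L)\leq1+b\,[L:K]/x$.
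\end{enumerate}
\end{thm}

\begin{proof}
As $L/K$ is unramified, $|D_L|=|D_K|^{[L:K]}$. By Lemma \ref{minkowski},
$G$ is $b$-bounded. We conclude by Theorems \ref{derived} and
\ref{index} and the monotonicity of $\delta$.
\end{proof}

\subsection{Tame ramification.}

Let $S$ be a finite set of places of $K$, none of them above $p$, and let
$T$ be any set of places disjoint from $S$. Let $G_S^T$ be the Galois
group of the maximal pro-$p$ extension of $K$ which is unramified outside
$S$ and in which the places of $T$ split completely. Let $N_S$ be the
product of the norms of the finite places of $S$.

\begin{thm}\label{tame}
The group $G_S^T$ is finitely generated and $b$-bounded, with
$b=\log(4^n|D_K|N_S^2)$. It is therefore finite or of rank gradient zero,
and it satisfies the estimates of Theorems \ref{derived} and \ref{index}.
\end{thm}

\begin{proof}
Let $U$ be open of index $m$, with fixed field $L$. Let $\mathfrak{m}$ be
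the product of the prime ideals of $L$ above $S$, so that
$N\mathfrak{m}\leq N_S^m$. All the ramification is tame. Hence
$|D_L|\leq(|D_K|N_S)^m$, and $U^{ab}$ is a quotient of the narrow ray
class group of $L$ modulo $\mathfrak{m}$. By Lemma \ref{minkowski},
$$|U^{ab}|\leq2^{nm}\,N\mathfrak{m}\,|Cl(L)|\leq(4^n|D_K|N_S^2)^m.\qedhere$$
\end{proof}

\subsection{Wild ramification.}

When wild ramification is allowed, root discriminants may be unbounded,
and the Galois group need not be $b$-bounded. For class groups the
conclusion survives. We first make the ramified places sparse, and then
climb an unramified tower.

\begin{thm}\label{wild}
Let $\LL/K$ be an infinite Galois pro-$p$ extension, ramified at finitely
many places. Suppose that $\LL$ has no unramified cyclic extension of
degree $p$. For every $\varepsilon>0$, there is a finite extension $L_0$
of $K$ in $\LL$ such that $r(L)\leq\varepsilon\,[L:\Q]$ for all number
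fields $L$ with $L_0\subseteq L\subseteq\LL$.
\end{thm}

\begin{proof}
There are finitely many conjugacy classes of non-trivial inertia groups
in $\Gal(\LL/K)$. So some open normal subgroup meets all the finite
inertia groups trivially. Replacing $K$ by its fixed field, we may assume
that every non-trivial inertia group is infinite.

Let $S$ be the set of places of $K$ which ramify in $\LL$. For a finite
extension $L$ of $K$ in $\LL$, let $s(L)$ be the number of places of $L$
above $S$, and put
$$u(L)=\frac{r(L)+2s(L)}{[L:\Q]}.$$

We claim that $u$ does not increase with $L$. Any finite extension inside
$\LL/K$ is a succession of cyclic extensions of degree $p$. Let $L'/L$ be
one of these, and let $t$ be the number of places of $L$ which ramify in
it. These places lie above $S$, so $s(L')\leq p\,s(L)-(p-1)t$. Moreover
$r(L')\leq p(r(L)+t)$ (cf Lemma \ref{genus}). Since $p\leq2(p-1)$, we get
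$u(L')\leq u(L)$.

It remains to make $u$ small. Put $\eta=\varepsilon/4$. Since $\LL/K$ and
the inertia groups above $S$ are infinite, there is a finite Galois
extension $E/K$ in $\LL$ such that
$$1\leq\eta\,[E:\Q]\qquad\text{and}\qquad s(E)\leq\eta\,[E:\Q].$$
By Theorem \ref{hilbert}, some layer $L_0$ of the Hilbert $p$-class field
tower of $E$ has $r(L_0)\leq1+\eta\,[L_0:\Q]$. The hypothesis on $\LL$
implies that $L_0\subseteq\LL$. As $s(L_0)\leq[L_0:E]\,s(E)$, we obtain
$u(L_0)\leq4\eta=\varepsilon$.
\end{proof}

The theorem applies to the maximal pro-$p$ extension of $K$ unramified
outside any finite set of places, whenever this extension is infinite. It
also has the following consequence.

\begin{cor}\label{iwasawa}
Let $F_\infty/K$ be a $\Z_p$-extension, with layers $F_m$, and let
$\varepsilon>0$. There is a finite Galois $p$-extension $L/K$ such that
$LF_\infty/F_\infty$ is unramified and
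$r(LF_m)\leq\varepsilon\,[LF_m:\Q]$ for all $m$.
\end{cor}

\begin{proof}
Let $\LL$ be the maximal unramified pro-$p$ extension of $F_\infty$. It
is a Galois pro-$p$ extension of $K$, unramified outside $p$, and Theorem
\ref{wild} applies to it. Take for $L$ the Galois closure of $L_0$ over
$K$.
\end{proof}

Recall that $r(F_m)$ is bounded when the $\mu$-invariant of $F_\infty/K$
vanishes, and grows linearly with the degree otherwise (cf
\cite{Washington} 13.3). So if $\mu>0$, as in the non-cyclotomic examples
of \cite{Iwasawa}, one cannot take $L=K$ for small $\varepsilon$.

\subsection{The topological analogues.}

Let $M$ be a closed connected 3-manifold, triangulated with $e$ edges.
Put $M_0=M$. As long as $H_1(M_i;\Z)$ is finite, let $M_{i+1}$ be the
covering of $M_i$ whose group is the $p$-part of $H_1(M_i;\Z)$. We assume
that all the $H_1(M_i;\Z)$ are finite; see \cite{BE} for infinite
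$p$-towers of rational homology spheres. Put
$r(M_i)=\dim H_1(M_i;\F_p)$, and write $[M_i:M]$ for the degree of the
covering.

\begin{prop}
If the $p$-part of $H_1(M;\Z)$ is $\Z/q_1\times\dots\times\Z/q_d$, with
$d=r(M)$, then
$$r(M_1)\leq1+[M_1:M]\Big(d-1-\sum_{j=1}^d\frac1{q_j}\Big),\qquad
r(M_i)\leq1+\frac{e\log3}2\cdot\frac{[M_i:M]}{\log(i+1)}\quad(i\geq1).$$
\end{prop}

\begin{proof}
Let $G$ be the pro-$p$ completion of $\pi_1(M)$. An open subgroup $U$ of
index $m$ defines a covering $M_U$ of degree $m$, and $U^{ab}$ is
$H_1(M_U;\Z)\otimes\Z_p$. The group $H_1(M_U;\Z)$ is finite, because some
$M_i$ covers $M_U$. The first inequality is (\ref{sharp}).

The order of $H_1(M_U;\Z)$ is that of the torsion of the cokernel of the
boundary map $C_2(M_U)\rightarrow C_1(M_U)$. It therefore divides every
non-zero minor of maximal size of this map. The matrix has $me$ rows, and
each column has three non-zero entries, equal to $\pm1$. Hadamard's
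inequality gives $|U^{ab}|\leq3^{me/2}$, and Theorem \ref{derived}
applies.
\end{proof}

\subsection{Technical complement.}

\begin{lem}\label{genus}
Let $L'/L$ be a cyclic extension of number fields of degree $p$, in which
$t$ places ramify. Then $r(L')\leq p(r(L)+t)$.
\end{lem}

\begin{proof}
Let $\sigma$ generate $\Gal(L'/L)$, and put $C=Cl(L')/p$. Since
$(\sigma-1)^p$ kills $C$, we have $\dim C\leq p\dim C/(\sigma-1)C$. Let
$H/L'$ be the unramified extension with group $C/(\sigma-1)C$. It is
Galois over $L$, and $\Gal(H/L)$ is abelian, being a central extension of
a cyclic group. This group has $t$ non-trivial inertia groups, counted by
places, each of order $p$. Its quotient by them is a quotient of $Cl(L)$.
So $\Gal(H/L)$ is an abelian $p$-group with at most $r(L)+t$ generators,
and the same holds for its subgroup $C/(\sigma-1)C$.
\end{proof}

\section{Conclusion.}

\subsection{An entry of the dictionary.}

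Suppose that $K$ is totally imaginary, with $r_2$ complex places, and
that its Hilbert $p$-class field tower is infinite. Put
$X_i=\Spec\mathcal{O}_{K_i}$. By Artin--Verdier duality (cf
\cite{Mazur}), the groups $H^j(X_i;\F_p)$ for $j=0,1,2,3$ have dimensions
$$1,\qquad r(K_i),\qquad r(K_i)+\dim\mathcal{O}_{K_i}^{\times}/p,\qquad
\dim\mu_p(K_i).$$
Theorem \ref{hilbert} and Dirichlet's unit theorem then give
$$\lim_{i\rightarrow\infty}\frac{\dim H^j(X_i;\F_p)}{[K_i:K]}=
\begin{cases}r_2&\text{for }j=2,\\ 0&\text{otherwise.}\end{cases}$$
These are the $L^2$-Betti numbers of a closed aspherical 3-manifold from
which $r_2$ points have been removed. In the limit, only the archimedean
places contribute. They do so as the ends of a non-compact manifold would,
in agreement with the interpretation of N.~Ramachandran
\cite{Ramachandran} discussed in \cite{Morin} 5.4.

\subsection{The role of the hypotheses.}

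The arithmetic and topological proofs differ in a single step, the
exponential bound on abelianizations. It comes from Minkowski's theorem
in one case and from Hadamard's inequality in the other. The logarithm of
the discriminant plays the role of the number of edges.

Finiteness of the abelianizations would not be enough. J.-C.
Schlage-Puchta \cite{SP} and D.~Osin \cite{Osin} have constructed
finitely generated torsion groups whose homology modulo $p$ grows
linearly. Their pro-$p$ completions have positive rank gradient, although
every open subgroup has finite abelianization. The construction in
\cite{SP} uses the fact that imposing a $q$-th power as a relation lowers
the gradient by at most $1/q$. Theorem \ref{inequality} is an inequality
in the opposite direction, and it asks only that the relation be a power
modulo commutators.

In Theorem \ref{wild}, the examples of \cite{Hajir} show that the absence
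of unramified $p$-extensions of $\LL$ cannot be dropped. Nor can the
finiteness of the ramification. Indeed, by genus theory, every number
field has cyclic extensions of degree $p$ whose class groups have
arbitrarily large $p$-rank.

\subsection{What is not proved.}

Our results are upper bounds. They do not decide whether $r(K_i)$ tends
to infinity in every infinite tower, a question of H.~Stark (cf
\cite{Hajir}) tied to the Fontaine--Mazur conjecture. Corollary
\ref{iwasawa} does not imply that the cyclotomic $\mu$-invariant
vanishes. The method is confined to $p$-extensions, since Lemma
\ref{devissage} uses that $G$ is pro-$p$. Finally, although Theorem
\ref{firststep} is optimal, we do not know whether the factor
$1/\log(i+1)$ is.

\end{document}
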